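\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{THEOREM}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\quad #1.}\ }
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\eb}{{\bf e}}
\newcommand{\hb}{{\bf h}}
\newcommand{\ab}{{\bf a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

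\title{Principal and distinguished nilpotent pairs in classical Lie algebras: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Throughout, $G$ is the adjoint group of a semisimple Lie algebra $\g$. A \emph{nilpotent pair} is a pair of commuting elements of $\g$ whose $G$-orbit does not change when the two elements are rescaled independently. V.~Ginzburg \cite{Gi} singled out the \emph{principal} pairs, whose common centralizer has dimension $\rk\g$, and the larger class of \emph{distinguished} pairs. He described both classes for $\sll(V)$ by skew-diagrams, and conjectured that distinguished pairs always form finitely many orbits. A.~Elashvili and D.~Panyushev \cite[Theorem 3.6]{EP} extended the description to all classical simple Lie algebras and deduced the conjecture for them. Their list is the starting point of R.~Yu's study of centralizers \cite{Yu}.

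This paper gives a short, self-contained proof of the classification. One assertion has to be corrected: \emph{the description of distinguished pairs in $\so_{2n}$ given in \cite{EP} is false for every $n\ge4$}. One-parameter families of orbits are missing from it, so Ginzburg's conjecture fails as well. We know of no earlier mention of these families. We prove the other assertions of the theorem as they stand, namely those on principal pairs in all four series and on distinguished pairs in the series {\bf A}, {\bf B}, {\bf C}. The false assertion is replaced by a complete classification. The result is Theorem~\ref{main}.

Two observations carry the proof. First, since $e_1$ and $e_2$ commute, a shortest walk in the graph of their action is monotone in both coordinates. This produces the skew-diagrams in all series at once, including the case of two diagrams through the origin. Second, whether the pair of a diagram is principal can be decided by looking at its rows and its columns separately, with the Clebsch--Gordan formula. This single test is both necessary and sufficient. It replaces the series-by-series construction of centralizer elements in \cite{EP} and the separate treatment there of near-rectangular shapes.

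Several ingredients are known. The diagrams and the use of the bi-grading of $V$ come from \cite{Gi,EP}, and the lemmas of Section~1 from \cite{Gi,Pa}. For one-dimensional weight spaces, Lemma~\ref{walk} is the theorem of \cite{ABENY} that thin indecomposable representations of a commutative plane grid are intervals. The count in Lemma~\ref{count} is due to Ginzburg for $\sll(V)$ and to Yu \cite[\S3]{Yu} in general; we replace Yu's inductions by a telescoping sum. The positive-quadrant criterion it yields appears in \cite[1.13]{Gi}, and the nesting of rows in (\ref{test}) is the condition behind the pyramids of Elashvili and Kac \cite{EK}. All that we use of these results is proved below. We take for granted only basic facts on maximal tori, the Krull--Schmidt theorem, and $\sll_2$-theory.

Section~1 collects general facts. Section~2 constructs the pairs, and Section~3 shows that there are no others and finds the principal ones. Section~4 checks the smallest counterexample by hand.

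\medskip\noindent{\bf Notation.}
The field $\Bbbk$ is algebraically closed of characteristic $0$. We write $\z(\cdot)$ and $Z_G(\cdot)$ for centralizers in $\g$ and $G$, and $\langle\cdot\rangle$ for a linear span. The plane $\QQ^2$ is ordered componentwise, $\eps_1=(1,0)$, $\eps_2=(0,1)$, and $\PP=\{0,1,2,\dots\}$. Numbers in references to \cite{EP,Gi} are those of the arXiv versions.

\section{Background on nilpotent pairs}

A commuting pair $\eb=(e_1,e_2)$ is \emph{nilpotent} if $(t_1e_1,t_2e_2)\in G\cdot\eb$ for all $t_1,t_2\in\Bbbk^*$. An \emph{associated pair} for $\eb$ is a commuting pair $\hb=(h_1,h_2)$ of semisimple elements, with rational eigenvalues, such that $[h_i,e_j]=\delta_{ij}e_j$. A commuting pair which has an associated pair is nilpotent, because multiples of the $h_i$ are tangent to cocharacters. A nilpotent pair is

\begin{itemize}
\item \emph{principal} if $\dim\z(\eb)=\rk\g$;
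\item \emph{distinguished} if $\z(\eb)$ has no non-zero semisimple elements and $\z(\hb)$ is a Cartan subalgebra for some associated pair $\hb$.
\end{itemize}

A finite-dimensional $\g$-module $M$ is the sum of the $\hb$-weight spaces $M_\gamma$, $\gamma\in\QQ^2$, and $e_iM_\gamma\subset M_{\gamma+\eps_i}$. Hence every non-zero $\eb$-stable subspace contains a non-zero \emph{fixed} vector, that is, one killed by $e_1$ and $e_2$. Put $\g_+=\bigoplus_{\gamma\in\PP^2}\g_\gamma$.

\begin{lemma}\label{torus}
Every nilpotent pair $\eb$ has an associated pair. If $\z(\eb)\cap\z(\hb)=0$ for some associated pair $\hb$, then $\z(\eb)$ has no non-zero semisimple elements, and all associated pairs are $Z_G(\eb)$-conjugate.
\end{lemma}

\begin{proof}
Let $N\subset G$ be the stabilizer of both $\langle e_1\rangle$ and $\langle e_2\rangle$. Its action on the non-zero $e_i$ is a homomorphism onto a torus, with kernel $Z_G(\eb)$. Any maximal torus $S\subset N$ still maps onto this torus. So $N=S\,Z_G(\eb)$, and rational multiples of cocharacters of $S$ give an associated pair.

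Given $\hb$ as in the statement, choose $S$ with $h_1,h_2\in\Lie S$. Then $\z(\eb)\cap\Lie S=0$, so $\hb$ is the only associated pair in $\Lie S$. Any commuting set of semisimple elements of $\Lie N$ can be moved into $\Lie S$ by $N$, hence by $Z_G(\eb)$. Apply this to a semisimple element of $\z(\eb)$, and to a second associated pair.
\end{proof}

Thus $\eb$ is distinguished if and only if it has an associated pair $\hb$ such that $\z(\hb)$ is a Cartan subalgebra meeting $\z(\eb)$ trivially. In that case $G\cdot\eb$ determines $G\cdot(\eb,\hb)$.

\begin{lemma}[Ginzburg]\label{ginz}
A principal pair $\eb$ is distinguished, $\z(\eb)\subset\g_+$, and all weights of $\g$ lie in $\ZZ^2$.
\end{lemma}

\begin{proof}
The automorphism $u=\exp\ad(e_1+e_2)$ sends $h_i$ to $h_i-e_i$. So for $y\in\z(\hb)$ we have $uy\in\g_+$ and $[e_i,uy]=[h_i,uy]$. Hence the component of $uy$ of highest total degree is fixed. These leading components span a subspace of $\z(\eb)\cap\g_+$ of dimension $\dim\z(\hb)\ge\rk\g$. Therefore they span $\z(\eb)$, and $\z(\hb)$ is a Cartan subalgebra.

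An element $x\in\z(\eb)\cap\z(\hb)$ is semisimple and commutes with every $uy$, so $\z(\eb)\subset\z(x)$. The $\eb$-stable complement $[x,\g]$ of $\z(x)$ then has no fixed vectors. It is therefore zero, and $x=0$. The sum of the $\g_\gamma$ with $\gamma\notin\ZZ^2$ is zero for the same reason.
\end{proof}

\section{Examples of distinguished pairs in the classical Lie algebras}

From now on $\g$ is $\sll(V)$, $\so(V)$ or $\spp(V)$. In the first case $\z(\hb)$ is the traceless part of $\bigoplus\gl(V_\gamma)$. In the others it is the sum of $\so(V_0)$ or $\spp(V_0)$ and of one $\gl(V_\gamma)$ for each pair $\pm\gamma\ne0$. Hence
\begin{equation}\label{reg}
\parbox{0.84\textwidth}{$\z(\hb)$ is a Cartan subalgebra if and only if all $\dim V_\gamma\le1$, except that $\dim V_0=2$ is allowed for $\so_{2n}$.}
\end{equation}

\subs{Skew-diagrams}\label{diag}
A \emph{diagram} is a finite non-empty set $\Gamma\subset\QQ^2$ of \emph{nodes} which is connected under the steps $\pm\eps_i$ and is \emph{convex}: if $\alpha,\gamma\in\Gamma$, $\beta\in\alpha+\ZZ^2$ and $\alpha\le\beta\le\gamma$, then $\beta\in\Gamma$. Rows and columns of $\Gamma$ are intervals. A leftmost node is $\le$ any node of the top row, so $\Gamma$ contains the northwest corner of its bounding box. Likewise it contains the southeast corner.

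Let $V(\Gamma)$ have a basis $\{v_\gamma\}_{\gamma\in\Gamma}$ with $v_\gamma$ of weight $\gamma$, and put
\[
e_iv_\gamma=v_{\gamma+\eps_i}\qquad(v_\gamma=0\ \text{ for }\gamma\notin\Gamma).
\]
By convexity, $e_1$ and $e_2$ commute. By connectedness, only scalars commute with both $\eb$ and $\hb$.

Call $\Gamma$ \emph{symmetric} if $\Gamma=-\Gamma$. It then lies in one of four cosets of $\ZZ^2$, its \emph{class}. It is \emph{integral} if the coset is $\ZZ^2$, \emph{non-integral} if it is $(\half,\half)+\ZZ^2$, and \emph{semi-integral} in the two other cases.

\begin{lemma}\label{form}
Let $\Gamma$ be a symmetric diagram.

{\rm(i)} $\Gamma$ contains the point of its class that lies in $\{0,\half\}^2$.

{\rm(ii)} Up to a scalar, $V(\Gamma)$ has exactly one non-zero bilinear form invariant under $\eb$ and $\hb$. It is non-degenerate. It is alternating if $\Gamma$ is semi-integral, and symmetric otherwise.
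\end{lemma}

\begin{proof}
(i) A step changes one coordinate only, so a path from a node to its negative cannot stay in $\{(p,q)\mid pq<0\}$. Hence there is a node $\gamma\ge0$, and the point in question lies between $-\gamma$ and $\gamma$.

(ii) Invariance under $\hb$ leaves only the entries $c_\gamma=(v_\gamma,v_{-\gamma})$. Invariance under $\eb$ says that $c_\gamma$ changes sign at every step. So there is one solution up to a scalar, and $c_{-\gamma}=(-1)^{2(p+q)}c_\gamma$ for $\gamma=(p,q)$.
\end{proof}

\subs{Admissible systems}\label{adm}
A collection of diagrams with $\dim V$ nodes in all is an \emph{admissible system} for $\g$ if it consists of the following.
\begin{itemize}
\item[\bf A.] One diagram with barycentre $0$.
\item[\bf B.] One integral diagram and at most one non-integral diagram.
\item[\bf C.] One semi-integral diagram, or two of different classes.
\item[\bf D.] One non-integral diagram; or two integral diagrams, which meet only in $0$ and are not both $\{0\}$, and at most one non-integral diagram.
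\end{itemize}
These are the skew-graphs of \cite{EP}, in the form stated in \cite[1.5]{Yu}. (The square condition imposed there says that $e_1$ and $e_2$ commute, and it implies convexity by Lemma~\ref{walk}.) Identify $V$ with the direct sum of the spaces $V(\Gamma)$. In the series {\bf B}, {\bf C}, {\bf D}, take the orthogonal sum and identify by an isometry. We call the resulting pairs in $\g$ the \emph{pairs of the system}.

\begin{prop}\label{exist}
The pairs of an admissible system are distinguished. They form one $G$-orbit, except that a single diagram in the series {\bf D} gives two.
\end{prop}

\begin{proof}
By \eqref{reg}, $\z(\hb)$ is a Cartan subalgebra. Let $x\in\z(\hb)\cap\z(\eb)$. If $\dim V_0=2$, one of the integral diagrams contains some $-\eps_i$. Then $x$ preserves the non-isotropic line $e_iV_{-\eps_i}\subset V_0$, so $x$ is zero on $V_0$. In all cases, therefore, $x$ is diagonal, and so is a scalar on each $V(\Gamma)$. Being traceless or skew, it vanishes. Thus $\eb$ is distinguished.

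Rescaling a summand absorbs the scalar in its form. So the pairs make up one orbit of $GL(V)$, $Sp(V)$ or $O(V)$. Only the last can split into two $G$-orbits, and it does so exactly when no isometry of determinant $-1$ fixes $\eb$. If the system has an integral diagram, then $-1$ on that summand and $1$ on the rest is such an isometry. Otherwise there is a single non-integral diagram. By Lemma~\ref{torus}, an isometry fixing $\eb$ can be changed by an element of $SO(V)$ so as to fix $\hb$ too. It is then $\pm1$, of determinant $1$.
\end{proof}

\subs{Doubling the origin}\label{double}
For vectors $x,y$ of an orthogonal space, let $x\wedge y$ be the operator $v\mapsto(y,v)x-(x,v)y$. Suppose that $V$ is orthogonal and graded by $\hb$, with $V_{\eps_i}=\langle u_i\rangle\ne0$. Put $Z=V_0$ and $V'=Z^\perp$. Elements $e_i\in\so(V)_{\eps_i}$ are uniquely written as
\[
e_i=e_i'+a_i\wedge u_i,\qquad e_i'\in\so(V'),\quad a_i\in Z .
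\]
The rule $[X,x\wedge y]=Xx\wedge y+x\wedge Xy$ gives
\begin{equation}\label{comm}
[e_1,e_2]=\bigl([e_1',e_2']-(a_1,a_2)\,u_1\wedge u_2\bigr)+\bigl(a_2\wedge e_1'u_2-a_1\wedge e_2'u_1\bigr).
\end{equation}
The first term lies in $\so(V')$ and the second in $Z\wedge V'$.

Call an admissible system $\Gamma$ of the series {\bf B} \emph{pinched} if its integral diagram $\Delta$ contains $(1,0)$ and $(0,1)$ but not $(1,1)$. The smallest one is
\[
\begin{smallmatrix}\bullet&\bullet&\\ \bullet&\bullet&\bullet\\ &\bullet&\bullet\end{smallmatrix}\ .
\]
For the pair of a pinched system, normalize $(v_0,v_0)=1$ and take $u_i=-v_{\eps_i}$. Then $a_1=a_2=v_0$ and $e_1'u_2=e_2'u_1=0$. Now keep $V'$, $e_i'$ and $u_i$, but replace the line $\langle v_0\rangle$ by a non-degenerate plane $Z$ of weight $0$. By \eqref{comm}, \emph{any} $a_1,a_2\in Z$ with $(a_1,a_2)=1$ give a commuting pair in $\so(V'\oplus Z)=\so_{2n}$. Denote it by $\eb(\Gamma,\ab)$.

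Fix isotropic vectors $f,f'\in Z$ with $(f,f')=1$, and write
\[
a_1=x_1f+y_1f',\qquad a_2=y_2f+x_2f',\qquad \kappa=x_1x_2=1-y_1y_2 .
\]
Then $a_1,a_2$ are proportional if and only if $\kappa=\half$.

\begin{prop}\label{family}
For a pinched system $\Gamma$, the distinguished pairs among the $\eb(\Gamma,\ab)$ lie in the following distinct $G$-orbits: one for each $\kappa\in\Bbbk\setminus\{0,1\}$, two for $\kappa=0$, and two for $\kappa=1$.
\end{prop}

\begin{proof}
By \eqref{reg}, the centralizer $T$ of $\hb$ in $SO(V)$ is a maximal torus. By Lemma~\ref{torus}, one of our pairs is distinguished if and only if its stabilizer in $T$ is finite, and two distinguished ones are $G$-conjugate if and only if they are $T$-conjugate.

By convexity and symmetry, $\Delta$ has no node $(p,q)$ with $pq>0$. So $\Delta\setminus\{0\}$ is the union of $\Delta^+=\{(p,q)\in\Delta\mid p<q\}$ and $-\Delta^+$, with no step between them. Each node of $\Delta^+$ is joined within $\Delta^+$ to $(-1,0)$ or $(0,1)$, and both are adjacent to $(-1,1)\in\Delta^+$. Thus $\Delta^+$ is connected.

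An element of $T$ carries one of our pairs to another exactly when it commutes with $e_1'$ and $e_2'$. This means that it is a scalar $t$ on $\Delta^+$, is $t^{-1}$ on $-\Delta^+$, and is $\pm1$ on the non-integral diagram, if there is one. If it multiplies $f$ by $\tau$, its effect is
\[
(x_1,x_2,y_1,y_2)\mapsto(\lambda x_1,\lambda^{-1}x_2,\mu y_1,\mu^{-1}y_2),\qquad \lambda=\tau/t,\quad\mu=1/(\tau t).
\]
The map $(t,\tau)\mapsto(\lambda,\mu)$ is onto $(\Bbbk^*)^2$ and has finite kernel. So the stabilizer is finite if and only if $(x_1,x_2)\ne0$ and $(y_1,y_2)\ne0$. The orbits are now visible: for $\kappa=0$ one chooses which $x_i$ vanishes, and for $\kappa=1$ which $y_i$.
\end{proof}

The orbit with $\kappa=\half$ is that of the admissible system obtained by adding the diagram $\{0\}$ to $\Gamma$. We call the other orbits of Proposition~\ref{family} the \emph{extra orbits} of $\Gamma$. Note that a reflection of $Z$ permutes the pairs $\eb(\Gamma,\ab)$. Hence a pair that is $O(V)$-conjugate to one of them is also $G$-conjugate to one of them.

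\subs{Special shapes}\label{shapes}
A \emph{Young diagram} is a diagram with a least or a greatest node. Take a non-integral rectangle with at least four columns. From its rightmost column delete either the top node or all nodes but the bottom one, and delete the opposite nodes from its leftmost column. The diagrams so obtained, and their transposes under $(p,q)\mapsto(q,p)$, are the \emph{near-rectangular} diagrams of \cite{EP}.

\section{Classification of the distinguished and principal pairs}

Call a basis of $\hb$-eigenvectors of $V$ \emph{monomial} if the matrices of $e_1$ and $e_2$ have at most one non-zero entry in each row and in each column. Its \emph{graph} has an arrow $v\to w$ whenever $e_1v$ or $e_2v$ is a non-zero multiple of $w$.

\begin{lemma}\label{walk}
Each connected component of the graph of a monomial basis spans a subspace isomorphic to $V(\Gamma)$, compatibly with $\eb$ and $\hb$, for some diagram $\Gamma$.
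\end{lemma}

\begin{proof}
Record a walk as a word in $E,N$ (along an arrow of $e_1$, $e_2$) and $W,S$ (against one). As the basis is monomial, adjacent opposite letters cancel. As $e_1e_2=e_2e_1$, adjacent letters $E,N$ can be interchanged without moving the ends of the walk, and so can $W,S$.

A shortest walk between two vertices cannot contain both $E$ and $W$. For otherwise take an $E$ and a $W$ with only vertical letters between them. These letters are all $N$ or all $S$, so the $E$ or the $W$ can be moved past them, and the two then cancel. Similarly it cannot contain both $N$ and $S$.

So if two vertices of a component have weights $\alpha\le\gamma$, a shortest walk from the first to the second uses only $E$ and $N$. If $\alpha=\gamma$, the vertices coincide. If $\gamma=\alpha+\eps_i$, they are joined by an arrow. In general, the rearrangements of the word pass through every point of $\alpha+\ZZ^2$ between $\alpha$ and $\gamma$. Thus the weights identify the component with a diagram, and all possible arrows are present.

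Finally, rescale the vectors of each row so that the coefficients of $e_1$ are $1$. By commutativity, the coefficient of $e_2$ is constant along the overlap of two consecutive rows. Rescaling the rows one after another makes it $1$.
\end{proof}

\begin{prop}\label{dist}
A distinguished pair is either a pair of a unique admissible system, or lies in an extra orbit of a unique pinched system, but not both.
\end{prop}

\begin{proof}
The weight spaces of $V$ are as in \eqref{reg}. If they are all lines, any eigenbasis is monomial.

1. Let $\g=\sll(V)$. If the graph were disconnected, a non-zero traceless operator that is scalar on each component would be a semisimple element of $\z(\eb)$. So $V=V(\Gamma)$. The barycentre is $0$ because the $h_i$ are traceless.

2. Let $V$ carry a form. Suppose there is a monomial basis in which each vector $v$ pairs non-trivially with exactly one basis vector $v^*$; this is so if all weight spaces are lines. By invariance, an arrow $v\to w$ gives an arrow $w^*\to v^*$, so $*$ permutes the components. If $C\ne C^*$ for a component $C$, then the operator equal to $1$ on $C$, to $-1$ on $C^*$ and to $0$ elsewhere is a semisimple element of $\z(\eb)$. Hence $C=C^*$ always, and $V$ is an orthogonal sum of spaces $V(\Gamma)$ with $\Gamma$ symmetric.

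Lemma~\ref{form}(ii) says which classes can occur. Two of the diagrams can share only the node $0$. So by Lemma~\ref{form}(i) there are $\dim V_0$ integral diagrams, and each other class occurs at most once. Two copies of $\{0\}$ would give $\so(V_0)\subset\z(\eb)$. The system is therefore admissible.

3. There remains $\so_{2n}$ with $Z=V_0$ a plane. The subspaces $A_i=e_iV_{-\eps_i}$ of $Z$ have dimension at most $1$, and the kernel of $e_i$ on $Z$ is $Z\cap A_i^\perp$. If $A_1,A_2$ are distinct orthogonal lines, take a basis of $Z$ along them. If $A_1+A_2$ lies in a line, take a basis of $Z$ containing a vector of that line, and either orthogonal or consisting of isotropic vectors. In both cases each $A_i$ and each $Z\cap A_i^\perp$ is spanned by basis vectors. So we get a monomial basis of $V$ to which step 2 applies.

4. Otherwise $A_1,A_2$ are distinct non-orthogonal lines. Write $e_i=e_i'+a_i\wedge u_i$ as in (\ref{double}). Then $A_i=\langle a_i\rangle$, and we scale $u_1$ so that $(a_1,a_2)=1$. Since $a_1,a_2$ are independent, \eqref{comm} gives
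\[
e_1'u_2=e_2'u_1=0,\qquad[e_1',e_2']=u_1\wedge u_2 .
\]
Replace $Z$ by a line $\langle z\rangle$ with $(z,z)=1$, and put $\bar e_i=e_i'+z\wedge u_i$. By \eqref{comm} again, $\bar\eb$ is a commuting pair in $\so_{2n-1}$, and now all weight spaces are lines. The component of $z$ contains $u_i=-\bar e_iz$ and is preserved by $*$. So if some $C\ne C^*$, the semisimple operator of step 2 kills $z,u_1,u_2$, and its extension by $0$ on $Z$ lies in $\z(\eb)$. This is impossible. Step 2 therefore shows that $\bar\eb$ is a pair of an admissible system $\Gamma$, which is pinched because $\bar e_2u_1=0$. The identification sends $z$ to $\pm v_0$, and after a change of sign to $v_0$. Restoring $Z$ gives $\eb=\eb(\Gamma,\ab)$ with $\kappa\ne\half$.

5. The orbit of $\eb$ determines that of $(\eb,\hb)$. For the pair of an admissible system, the $V(\Gamma)$ are the indecomposable summands of the graded $\Bbbk[e_1,e_2]$-module $V$, so the system is unique by the Krull--Schmidt theorem. For such a pair, $A_1$ and $A_2$ are equal or orthogonal. For an extra orbit they are neither, and the pinched system is recovered from the set of weights of $V$.
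\end{proof}

We turn to principal pairs, beginning with those of a single diagram.

\begin{lemma}\label{count}
If $\eb$ is a pair of an admissible system with one diagram $\Gamma$, then $\dim(\z(\eb)\cap\g_+)=\rk\g$.
\end{lemma}

\begin{proof}
For $d\in\PP^2$ put $\Gamma_d=\Gamma\cap(\Gamma-d)$. The formula $xv_\gamma=\varphi(\gamma)v_{\gamma+d}$ identifies $\gl(V)_d$ with the functions $\varphi$ on $\Gamma_d$. By convexity, $\gamma\in\Gamma_{d+\eps_i}$ if and only if both $\gamma$ and $\gamma+\eps_i$ lie in $\Gamma_d$. In these terms $\ad e_i$ is the difference operator
\[
\varphi\mapsto\bigl(\gamma\mapsto\varphi(\gamma)-\varphi(\gamma+\eps_i)\bigr).
\]
The rows of $\Gamma_d$ are intervals. So $\ad e_1:\gl(V)_d\to\gl(V)_{d+\eps_1}$ is onto, and its kernel $K_d$ consists of the functions constant on rows. The rows of $\Gamma_{d+\eps_2}$ are the non-empty overlaps of consecutive rows of $\Gamma_d$. So $\ad e_2:K_d\to K_{d+\eps_2}$ is a difference operator in the row index, and it is onto as well.

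Since $\g$ is a direct summand of the $\g$-module $\gl(V)$, both maps remain onto when restricted to $\g$. Therefore
\[
\dim\z(\eb)_d=\dim\g_d-\dim\g_{d+\eps_1}-\dim\g_{d+\eps_2}+\dim\g_{d+\eps_1+\eps_2}.
\]
The sum over $d\in\PP^2$ telescopes to $\dim\g_0=\rk\g$.
\end{proof}

\subs{A test on rows and columns}\label{test}
Keep the hypothesis of the lemma. Then $\eb$ is principal if and only if $\z(\eb)\subset\g_+$. The weights of $\g$ are integral, being differences of nodes. If $\Ker\ad e_1$ contains a vector with negative $h_1$-eigenvalue, then so does $\z(\eb)$: apply $\ad e_2$ as long as the result is non-zero. Hence
\begin{quote}
$\eb$ is principal if and only if $h_1$ has no negative eigenvalue on $\Ker\ad e_1$ and $h_2$ has none on $\Ker\ad e_2$.
\end{quote}
The first condition involves only the rows of $\Gamma$, and the second is its transpose.

Write $R=[l,m]$ for a row whose first coordinates run from $l$ to $m$, and also for its span. The operators $e_1$ and $2h_1-(l+m)$ are part of an irreducible action of $\sll_2$ on $R$. By the Clebsch--Gordan formula, the eigenvalues of $h_1$ on $\Ker e_1$ are as follows.
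\begin{itemize}
\item In $\Hom([l,m],[l',m'])$, the least one is $\max(l'-l,\,m'-m)$.
\item In $S^2R$ they are $2m,2m-2,\dots$, and in $\wedge^2R$ they are $2m-1,2m-3,\dots$, continuing in both cases as long as they are $\ge l+m$.
\end{itemize}
Consequently:
\begin{itemize}
\item[(a)] Both $\Hom(R,R')$ and $\Hom(R',R)$ are free of negative eigenvalues if and only if the two intervals are \emph{nested}, that is, one contains the other.
\item[(b)] Let $\g$ be orthogonal or symplectic. Its summand $\wedge^2R$ or $S^2R$, if non-zero, is free of negative eigenvalues if and only if
\[
\begin{array}{ll}
l+m\ge0&\text{for $\so(V)$ with $m\in\ZZ$, and for $\spp(V)$ with $m\notin\ZZ$;}\\
l+m\ge-1&\text{otherwise.}
\end{array}
\]
\end{itemize}
Indeed, the eigenvalues are odd in the first line and even in the second. The summand is zero only for a one-node row in the orthogonal case.

Now $\gl(V)$ is the sum of all $\Hom(R,R')$. The algebras $\so(V)\simeq\wedge^2V$ and $\spp(V)\simeq S^2V$ are sums of the summands in (b) and of the $R\otimes R'\simeq\Hom(-R,R')$ with $R\ne R'$. So in these two cases (a) is needed only for rows that are not opposite to each other.

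\begin{prop}\label{princ}
The principal pairs are exactly the pairs of the following admissible systems.
\begin{itemize}
\item[\bf A.] A Young diagram.
\item[\bf B.] An integral rectangle.
\item[\bf C.] A semi-integral rectangle.
\item[\bf D.] A non-integral rectangle; a near-rectangular diagram; an integral rectangle together with $\{0\}$; an integral row together with an integral column.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{ginz}, it suffices to go through the pairs of Proposition~\ref{dist}.

1. \emph{Series} {\bf A}. In a Young diagram all rows are nested, and so are all columns. Conversely, the top row starts at the left side of the bounding box, and the bottom row ends at its right side. If they are nested, one of them has full width. Then $\Gamma$ contains the northeast or the southwest corner of the box, and is a Young diagram.

2. \emph{One symmetric diagram.} Rectangles pass the test. So do near-rectangular diagrams: their inner rows are equal and centred, each outer row is nested with them and has one node or $l+m=\pm1$, and the same holds for columns.

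Conversely, let $\Gamma$ pass the test and not be a rectangle, and let $[-r,r]\times[-s,s]$ be its bounding box. By symmetry and convexity, $(r,s)\notin\Gamma$. So the top row $[-r,m]$ and the rightmost column $[-s,m']$ satisfy
\[
m-r\le-1,\qquad m'-s\le-1 .
\]
In the series {\bf C}, transpose if necessary so that $m\notin\ZZ$. The top row then violates (b).

In the orthogonal case, the node $(-r,s)$ has a neighbour, in the top row or in the leftmost column. Transposing if necessary, we may assume that the top row has more than one node. In the series {\bf B} it violates (b). In the series {\bf D}, (b) gives $m=r-1$, so $r\ge\frac32$. Then $\Gamma$ contains $\pm(r-1,s)$, so all its columns are full except the outer two. By (b) again, the rightmost column has one node or is $[-s,s-1]$. Thus $\Gamma$ is near-rectangular.

3. \emph{Several diagrams.} Two diagrams of different classes give weights of $\g$ outside $\ZZ^2$, which Lemma~\ref{ginz} forbids. There remain two integral diagrams $\Gamma_1,\Gamma_2$ in the series {\bf D}. With $V_i=V(\Gamma_i)$,
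\[
\g=\so(V_1)\oplus\so(V_2)\oplus(V_1\otimes V_2),\qquad\rk\g=\rk\so(V_1)+\rk\so(V_2)+1 .
\]
By Lemma~\ref{count}, the fixed vectors in the three summands span spaces of dimensions at least $\rk\so(V_1)$, $\rk\so(V_2)$ and $1$. If $\eb$ is principal, equality holds throughout, so both $\Gamma_i$ are rectangles by step 2. As they meet only in $0$, either one of them is $\{0\}$, or they are a row and a column. Conversely, in both cases $V_1\otimes V_2$ is the module of a rectangle and has just one fixed line, so $\eb$ is principal.

4. \emph{Extra orbits.} The element $v_{(-1,1)}\wedge v_{(0,1)}$ of $\g$ commutes with $e_1$ and has $h_1$-eigenvalue $-1$. As in (\ref{test}), it follows that $\z(\eb)\not\subset\g_+$. So $\eb$ is not principal.
\end{proof}

Propositions \ref{exist}, \ref{family}, \ref{dist} and \ref{princ} together give the classification.

\begin{theorem}\label{main}
Let $\g$ be a classical simple Lie algebra. Each admissible system {\rm(\ref{adm})} gives one $G$-orbit of distinguished pairs, except that a system with a single diagram for $\so_{2n}$ gives two. Different systems give different orbits.

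{\sf 1.} For $\sll_n$, $\so_{2n+1}$ and $\spp_{2n}$, these are all the orbits of distinguished pairs. For $\so_{2n}$, the remaining ones are the extra orbits. Each pinched system with $2n-1$ nodes contributes one for every $\kappa\in\Bbbk\setminus\{0,\half,1\}$, two for $\kappa=0$ and two for $\kappa=1$, and all of these are distinct.

{\sf 2.} The orbits of principal pairs are exactly those given by the systems listed in Proposition~\ref{princ}.
\end{theorem}

\section{A complement: the finiteness conjecture}

For $n\ge4$, the rows $[3-n,0]$, $[-1,1]$, $[0,n-3]$ at heights $1,0,-1$ form a pinched diagram with $2n-1$ nodes. No pinched diagram has fewer than seven nodes. So a classical simple Lie algebra has infinitely many orbits of distinguished pairs if and only if it is $\so_{2n}$ with $n\ge4$. The argument sketched in \cite[(3.5.2), part II]{EP} overlooks the possibility that both ``envelopes'' considered there are the whole space.

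\subs{A direct check for $\so_8$}
Let $u_1,u_2,w$ span an isotropic space and have weights $(1,0)$, $(0,1)$, $(1,-1)$. Let $u_1^*,u_2^*,w^*$ be dual to them, of the opposite weights, and let $Z$ be the orthogonal complement of these six vectors, of weight $0$. For non-isotropic $a_1,a_2\in Z$ with $(a_1,a_2)=1$, put
\[
e_1=a_1\wedge u_1+w\wedge u_2,\qquad e_2=a_2\wedge u_2+w^*\wedge u_1 .
\]
Both $e_1e_2$ and $e_2e_1$ send $u_1^*$ to $-u_2$ and $u_2^*$ to $-u_1$, and kill the other weight spaces. So the pair commutes, and $\z(\hb)$ is a Cartan subalgebra by \eqref{reg}. An element of $\z(\hb)\cap\z(\eb)$ has $a_1$ as an eigenvector, so it kills $Z$. It then kills $u_1$, $u_2$ and $w$, so it is zero. Hence $\eb$ is distinguished.

For $v\in V$ one finds $(e_iv,e_iv)=(a_i,a_i)(u_i,v)^2$ and $(e_1v,e_2v)=2(u_1,v)(u_2,v)$. The rational function
\[
v\mapsto\frac{(e_1v,e_1v)\,(e_2v,e_2v)}{(e_1v,e_2v)^2}
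\]
is therefore the constant $\frac14(a_1,a_1)(a_2,a_2)=\kappa(1-\kappa)$. This constant depends only on the $O(V)$-orbit of $\eb$, and it takes every non-zero value.

\end{document}
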